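\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
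\newcommand{\nP}{\mathfrak n_P}

\title[B\"ottcher--Wenzel inequalities for arbitrary polynomials]{B\"ottcher--Wenzel inequalities for arbitrary
polynomials: bounded matrix size and the norm of the $q$-commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that sharp Frobenius norm inequalities for noncommutative polynomials are problems about matrices of bounded
size.  Let $P$ be homogeneous of degree $d\ge2$, with $L$ monomials.  For a positive definite weight $\omega$ of any
size, the best constant in $\norm{P(A)}_\omega\le C\norm A_\omega^d$ depends only on the $2d^3L$ smallest eigenvalues
of $\omega$.  Without a weight, $P$ may contain adjoints and a range of Schatten norms is allowed; the best constant
over all matrix sizes is then attained in size $30d^4L$, and for the Frobenius norm every extremal tuple is supported
on a subspace of at most that dimension.  Consequently, for rational coefficients, the best Frobenius constant is an
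algebraic number, and the validity of such an inequality in all sizes can be decided in polynomial space.  The proofs
bound the dimension of an extremal tuple by the number of large singular values of one block matrix.  For the
$q$-commutator $XY-qYX$ this count reduces the problem to $2\times2$ matrices for every complex $q$, and we compute the
best constant in closed form for every real $q$.  The case $q=1$ is a short proof of the B\"ottcher--Wenzel inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{The problem}
Write $M_n=M_n(\C)$, and let $\norm\cdot_2$ denote the Frobenius norm.  The B\"ottcher--Wenzel inequality
\begin{equation}\label{eq:BW}
\norm{XY-YX}_2^2\le2\,\norm X_2^2\,\norm Y_2^2\qquad(X,Y\in M_n)
\end{equation}
was proposed in \cite{BW2005} and established in \cite{VongJin,Lu2011,BW2008}; another proof is in
\cite{Audenaert2010}.  It is elementary for $n=2$, where it is already sharp.  Its content is that larger matrices do
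not give a larger constant.

The same happens with a weight.  For a positive definite $\omega\in M_n$ with eigenvalues
$\lambda_1\le\dots\le\lambda_n$ put $\norm A_\omega^2=\Tr(A^*A\omega)$.  Mayumi, Kimura, Ohno and Chru\'sci\'nski
\cite{MKOC24} conjectured the sharp inequality
\begin{equation}\label{eq:MKOC}
\norm{AB-BA}_\omega^2\le\Bigl(\frac1{\lambda_1}+\frac1{\lambda_2}\Bigr)\norm A_\omega^2\,\norm B_\omega^2 ,
\end{equation}
and Shikunov \cite{Shikunov2026} and Suzuki \cite{Suzuki2026} proved it independently.  Here only two of the $n$
eigenvalues matter.  One would like to know whether this is a peculiarity of the commutator.

\begin{question}\label{q:main}
Replace the commutator by an arbitrary homogeneous noncommutative polynomial.  Does the best constant stop growing
at some finite matrix size?  Does the weighted constant depend on a bounded number of eigenvalues of the weight?
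\end{question}

\subsection{Known results}
Table~\ref{tab:known} collects some sharp inequalities of this type.  In each of them the constant is attained by
$2\times2$ matrices.

\begin{table}[ht]
\caption{Some best constants that hold in all sizes.}
\label{tab:known}
\begin{tabular}{@{}p{0.56\textwidth}p{0.15\textwidth}p{0.19\textwidth}@{}}
\toprule
Quantity and constraint & Maximum & Reference\\
\midrule
$\norm{[X,Y]}_2^2$, with $\norm X_2=\norm Y_2=1$ & $2$ & \cite{VongJin,Lu2011,BW2008}\\
$\sum_{i,j}\norm{[X_i,X_j]}_2^2$, with $\sum_i\norm{X_i}_2^2=1$, $X_i$ real symmetric & $1$ & \cite{Lu2011,GeTang}\\
the same, for three or more complex matrices & $4/3$ & \cite{GLZ}\\
$\norm{[A,B]}_\omega^2$, with $\norm A_\omega=\norm B_\omega=1$ & $\lambda_1^{-1}+\lambda_2^{-1}$ &
\cite{Shikunov2026,Suzuki2026}\\
$\norm{XY-qYX}_2^2$, with $q>0$, $\norm X_2=\norm Y_2=1$, $X$ normal & $1+q^2$ & \cite{CKOS}\\
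\bottomrule
\end{tabular}
\end{table}

Schatten norms of commutators are studied in \cite{WenzelAudenaert}, the expression $XZY-YZX$ in
\cite{Nobori2025,ShiZhang}, and the bracket of a simple Lie algebra in \cite{Fox2026}.  These works concern particular
polynomials, and we know of no general result on Question~\ref{q:main}.  As far as we know, it has not been answered
even for the $q$-commutator $XY-qYX$ with $q>0$, $q\ne1$.  The problem of its best constant was raised by
Chru\'sci\'nski, Kimura, Ohno and Singal \cite{CKOS}, who settled the case of a normal factor; Nobori
\cite{Nobori2026} gives upper bounds for general matrices.  For the commutator, Suzuki
\cite[Remark~1.8]{Suzuki2026} considers lowering the matrix size by a second variation at critical points, and reports
a real critical point at which that approach fails.

\subsection{Main results}
We answer both parts of Question~\ref{q:main} affirmatively, with explicit bounds.

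Let $P=(P_1,\dots,P_\ell)$ be a nonzero tuple of complex polynomials in noncommuting variables $x_1,\dots,x_m$, all
homogeneous of the same degree $d\ge2$.  Thus $P_k=\sum_wc_{k,w}\,w$, where $w$ runs over the words of length $d$.
Let $L$ be the number of nonzero coefficients $c_{k,w}$.  For a tuple $X=(X_1,\dots,X_m)$ of matrices put
$\norm X_2^2=\sum_i\norm{X_i}_2^2$, and define $\norm X_\omega$ in the same way.  The \emph{support} $\supp X$ is the
sum of the ranges of all $X_i$ and all $X_i^*$.

For $Z\in M_n$ let $P_Z(X)$ be the tuple obtained by evaluating each word $x_{i_1}x_{i_2}\cdots x_{i_d}$ as
$X_{i_1}ZX_{i_2}Z\cdots ZX_{i_d}$, and put
\[
\nP(Z)=\max_{0\ne X\in M_n^m}\frac{\norm{P_Z(X)}_2}{\norm X_2^d}.
\]
If $Z=\omega^{-1/2}$ and $X_i=A_i\omega^{1/2}$, then $P_Z(X)=P(A)\,\omega^{1/2}$.  Hence $\nP(\omega^{-1/2})$ is the
best constant in
\begin{equation}\label{eq:weighted}
\norm{P(A)}_\omega\le C\,\norm A_\omega^d\qquad(A\in M_n^m).
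\end{equation}
If $P$ is homogeneous of degree $d_i\ge1$ in each $x_i$, one may prefer $\prod_i\norm{A_i}_\omega^{d_i}$ on the right,
as in \eqref{eq:MKOC}.  By rescaling the variables, this only multiplies the best constant by $\prod_i(d/d_i)^{d_i/2}$.
Singular values are written $s_1(Z)\ge s_2(Z)\ge\cdots$.

\begin{theorem}[weighted form]\label{thm:weighted}
Let $N=2d^3L$.  For every $n\ge N$ and every $Z\in M_n$,
\begin{equation}\label{eq:reduction}
\nP(Z)=\nP\bigl(\diag(s_1(Z),\dots,s_N(Z))\bigr),
\end{equation}
where the right side is computed in $M_N$.  In particular, the best constant in \eqref{eq:weighted} depends only on
$\lambda_1,\dots,\lambda_N$.  If $Z$ is positive definite, every tuple $X$ that attains $\nP(Z)$ satisfies
$\dim\supp X\le N$.
\end{theorem}

Without a weight we can admit adjoints, real scalars and other norms.  Let $\K$ be $\R$ or $\C$.  We speak of a
\emph{$*$-polynomial} when the words are formed from the $2m$ letters $x_i,x_i^*$.  With the Schatten norms, put
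$\norm X_p^p=\sum_i\norm{X_i}_p^p$ and $\norm X_\infty=\max_i\norm{X_i}_\infty$, and let
\[
C_n(P;p,r)=\max_{0\ne X\in M_n(\K)^m}\frac{\norm{P(X)}_r}{\norm X_p^d}.
\]

\begin{theorem}[bounded size]\label{thm:star}
Let $P$ be a tuple of $*$-polynomials over $\K$, homogeneous of degree $d\ge2$, with $L\ge1$ nonzero coefficients.
Let $1\le p\le2\le r\le\infty$ and $N=30d^4L$.  Then
\[
C_n(P;p,r)=C_N(P;p,r)\qquad\text{for all }n\ge N.
\]
If $p>1$ and $r<\infty$, every tuple $X$ that attains $C_n(P;p,r)$ satisfies $\dim\supp X\le N$.
\end{theorem}

By finite rank approximation, the same constant is valid for Schatten class operators on any Hilbert space.
Hermitian, real symmetric and skew-symmetric variables are covered by substituting $(x_i\pm x_i^*)/2$ for $x_i$, which
replaces $L$ by at most $2^dL$.  We have not tried to optimise $N$.  It must grow with $d$, because the standard
polynomial of degree $2k$ vanishes on $M_k$ by the Amitsur--Levitzki theorem.

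\begin{corollary}\label{cor:decide}
Let $P$ be as in Theorem~\ref{thm:star}, with coefficients in $\Q(i)$.  Then $C(P)=\sup_nC_n(P;2,2)$ is an algebraic
number that can be computed from $P$.  Given the list of monomials of $P$ and a rational $t\ge0$, one can decide in
polynomial space whether $\norm{P(X)}_2^2\le t\,\norm X_2^{2d}$ holds for matrices of all sizes.
\end{corollary}

\subsection{A sharp case: the \texorpdfstring{$q$}{q}-commutator}
For the $q$-commutator the method gives the optimal size.

\begin{theorem}[$q$-commutator]\label{thm:q}
Let $q\in\C$.
\begin{enumerate}
\item[(i)] The best constant $\gamma(q)$ in $\norm{XY-qYX}_2\le\gamma(q)\norm X_2\norm Y_2$ for $X,Y\in M_n$ is the
same for all $n\ge2$.  Its square is the maximum, over unit vectors $a\in\C^4$, of
\begin{equation}\label{eq:quartic}
2\abs{1-q}^2\abs{a_1a_4+a_2a_3}^2+4\abs{a_2}^2\abs{a_1-qa_4}^2+4\abs{a_3}^2\abs{a_4-qa_1}^2 .
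\end{equation}
\item[(ii)] If $q\le0$, then $\gamma(q)=1-q$.  If $q>0$, then
\begin{equation}\label{eq:gamma}
\gamma(q)^2=\frac{3(1+q)^2(1+\tau)}{2(1-\tau)(3-8\tau^2)},
\end{equation}
where $\tau$ is the root in $[0,\frac14)$ of $6q\,\tau(1+\tau)=(1-q)^2(1-4\tau)$.  In both cases the constant is
attained by real $2\times2$ matrices.
\item[(iii)] For $P=x_1x_2-qx_2x_1$, Theorem~\ref{thm:weighted} holds with $N=5$.
\end{enumerate}
\end{theorem}

For $q=1$ we have $\tau=0$, and \eqref{eq:gamma} is \eqref{eq:BW}.  For $q=\frac13$ we have $\tau=\frac19$ and
$\gamma(q)^2=\frac{54}{47}$, which exceeds the constant $1+q^2=\frac{10}9$ for a normal factor.  Part~(iii) does not
reprove \eqref{eq:MKOC}, which gives $N=2$ for $q=1$; see Section~\ref{sec:conclusion}.

\subsection{Sketch of the proof}
Let $X$ be extremal and let $\sigma$ be the norm of $P(X)$.  There are three steps.

\emph{An identity.}  We add a dual tuple $W$, so that $\sigma$ is the trace of a polynomial of degree $d+1\ge3$ in $X$
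and $W$.  In the unweighted Frobenius case, the first variation expresses $\sigma\rho$ as a sum of words of length
$d+1$, where $\rho$ is a positive semidefinite matrix whose range is the support.

\emph{Counting.}  The first and the last letter of each word are dominated by $\rho^{1/2}$, so they can be cancelled
against $\rho$.  After this every direction of the support counts equally, however small its weight in $\rho$.  At least
one letter of each word survives.  The surviving parts form a block matrix $T$ of bounded Schatten norm, and each
dimension of the support forces a singular value of $T$ of order at least $\sigma$ (Lemma~\ref{lem:count}).

\emph{The weight.}  As in \cite{Suzuki2026}, we pass from $\omega$ to $Z$ and use unitary invariance.  The maximum
modulus principle takes the place of the convexity used there.  It shows that the derivative of the extremal value
with respect to $Z$ is positive semidefinite, and this lets us remove the factors $Z$ that obstruct the cancellation.
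The $d-2$ largest singular values of $Z$ are treated as a perturbation of bounded rank.

The variation we use is the one in \cite[Remark~1.8]{Suzuki2026}, but we need it only to first order.  Bounding a
dimension by an eigenvalue count is a known device in geometry.  Cheng, Li and Yau \cite{CLY} use it to compare the
codimension and the volume of a minimal submanifold of a sphere, and Karpukhin and Stern \cite{KarpukhinStern} use a
multiplicity bound to show that min-max harmonic maps into $S^n$ stabilise as $n$ grows.  No step of this paper relies
on a computer.

\section{From a matrix identity to a bound on the support}\label{sec:count}

\emph{Conventions.}  We write $\ip uv=u^*v$, and $A\preceq B$ if $B-A$ is positive semidefinite.  Matrix units are
denoted by $E_{ij}$.  For every $\alpha>0$ we put $\norm T_\alpha^\alpha=\sum_js_j(T)^\alpha$.

\subsection{Balanced tuples}

\begin{definition}
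A tuple $A=(A_1,\dots,A_s)\in M_n^s$ is \emph{balanced} if $\sum_aA_aA_a^*=\sum_aA_a^*A_a$.  We denote this common
value by $\rho$.  Its range is $\supp A$.
\end{definition}

\begin{lemma}[counting]\label{lem:count}
Let $A$ be balanced, let $T=[T_{ab}]$ be an $s\times s$ block matrix with blocks in $M_n$, and put
$S=\sum_{a,b}A_aT_{ab}A_b$.  Suppose that $\theta>0$ and that
\begin{equation}\label{eq:hyp}
\theta\,\ip v{\rho v}\le\abs{\ip v{Sv}}
\end{equation}
for all $v$ in a subspace $\mathcal V\subseteq\C^n$ of codimension at most $e$.  Then, for every $\alpha>0$,
\[
\dim\supp A\le e+\theta^{-\alpha}\norm T_\alpha^\alpha .
\]
\end{lemma}

\begin{proof}
Define $\mathsf C,\mathsf R\colon\C^n\to(\C^n)^s$ by $\mathsf Cv=(A_av)_a$ and $\mathsf Rv=(A_a^*v)_a$.  Since $A$ is
balanced, $\norm{\mathsf Cv}^2=\norm{\mathsf Rv}^2=\ip v{\rho v}$.  For $v\in\mathcal V$ we obtain
\[
\theta\norm{\mathsf Cv}^2\le\abs{\ip v{Sv}}=\abs{\ip{\mathsf Rv}{T\mathsf Cv}}\le\norm{\mathsf Cv}\,\norm{T\mathsf Cv}.
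\]
Hence $\norm{Tu}\ge\theta\norm u$ for all $u\in\mathsf C\mathcal V$.  The rank of $\mathsf C$ is
$\nu=\rank\rho=\dim\supp A$, so $\dim\mathsf C\mathcal V\ge\nu-e$.  By the minimax principle, at least $\nu-e$ singular
values of $T$ are $\ge\theta$.
\end{proof}

\subsection{Sums of words}

\begin{lemma}[sums of words]\label{lem:words}
Let $A$ be balanced and $d\ge2$.  Let $S$ be a sum of $K$ terms of the form
\[
c\,A_{a_0}U_1A_{a_1}U_2\cdots U_dA_{a_d},\qquad\abs c\le1,\quad\norm{U_j}_\infty\le1,
\]
whose index sequences $(a_0,\dots,a_d)$ are pairwise different.  If \eqref{eq:hyp} holds on a subspace of codimension
at most $e$, then
\[
\dim\supp A\le e+K\,\theta^{-2/(d-1)}\Tr\rho .
\]
\end{lemma}

\begin{proof}
Let $T_{ab}$ be the sum of the middle parts $c\,U_1A_{a_1}\cdots A_{a_{d-1}}U_d$ of the terms with $a_0=a$ and $a_d=b$.
Then $S=\sum_{a,b}A_aT_{ab}A_b$.  By Lemma~\ref{lem:count} it is enough to show that
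$\norm T_\alpha^\alpha\le K\Tr\rho$ for $\alpha=2/(d-1)$.  Note that $\Tr\rho=\sum_a\norm{A_a}_2^2$.

Let $d=2$, so that $\alpha=2$, and let $K_{ab}$ be the number of summands of $T_{ab}$.  Their indices $a_1$ are
different, so $\norm{T_{ab}}_2^2\le K_{ab}\Tr\rho$ by the triangle and Cauchy--Schwarz inequalities.  Summing over $a,b$
gives the claim.

Let $d\ge3$, so that $\alpha\le1$.  A middle part $M$ is a product of $d-1$ matrices $A_a$ and of contractions.
H\"older's inequality for Schatten quasi-norms therefore gives
\[
\norm M_\alpha^\alpha\le\prod_{j=1}^{d-1}\norm{A_{a_j}}_2^\alpha\le\Tr\rho .
\]
The matrix $T$ is a sum of $K$ block matrices, each of which has such an $M$ as its only nonzero block.  The claim now
follows from Rotfel'd's inequality $\norm{B+B'}_\alpha^\alpha\le\norm B_\alpha^\alpha+\norm{B'}_\alpha^\alpha$, valid
for $0<\alpha\le1$.  For both inequalities see \cite[Section~IV.2]{Bhatia}.
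\end{proof}

\subsection{A test tuple}
To apply Lemma~\ref{lem:words} we need a lower bound for the extremal value that cancellation between monomials cannot
destroy.

\begin{lemma}[isolating one word]\label{lem:test}
Let $w$ be a word of length $d$ in the letters $x_i,x_i^*$.  Let $u_0,\dots,u_d$ be orthonormal eigenvectors of a
Hermitian matrix $Z$, with eigenvalues $z_0,\dots,z_d$.  There is a tuple $X$, real if the $u_j$ are real, such that
$\norm X_p^p\le d$ for $1\le p\le2$ and, for every word $w'$ of length $d$,
\[
\ip{u_0}{w'_Z(X)\,u_d}=\begin{cases}z_1\cdots z_{d-1}&\text{if }w'=w,\\0&\text{otherwise.}\end{cases}
\]
Here $w'_Z(X)$ is the value of $w'$ at $X$ with $Z$ inserted between consecutive letters.
\end{lemma}

\begin{proof}
Start with $X=0$.  For $j=1,\dots,d$, add $u_{j-1}u_j^*$ to $X_i$ if the $j$th letter of $w$ is $x_i$, and add
$u_ju_{j-1}^*$ to $X_i$ if it is $x_i^*$.  In an orthonormal basis extending $(u_j)$, the tuple has $d$ entries equal to
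$1$ and all other entries $0$.  The norm bound follows because $\norm B_p^p\le\sum_{i,j}\abs{b_{ij}}^p$ for $p\le2$.

Every letter is now a tridiagonal matrix.  Its $(j-1,j)$ entry is $1$ if it is the $j$th letter of $w$, and $0$
otherwise.  In a product of $d$ tridiagonal matrices, only the path $0,1,\dots,d$ contributes to the $(0,d)$ entry.
\end{proof}

\section{Extremal tuples and the proofs of the general theorems}\label{sec:proofs}

Multiplying $P$ by a scalar, we assume in the proofs of Theorems~\ref{thm:weighted} and~\ref{thm:star} that
$\max\abs{c_{k,w}}=1$.

\subsection{Proof of Theorem~\ref{thm:star}}\label{subsec:star}
Let $n>N$, and suppose first that $p>1$ and $r<\infty$.  Let $X$ attain $C_n(P;p,r)$, scaled so that $\norm X_p^p=d$,
and put $\sigma=\norm{P(X)}_r$.  Apply Lemma~\ref{lem:test} with $Z=I$ and a word whose coefficient has modulus $1$.
This shows that $\sigma\ge1$.

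Let $r'\in(1,2]$ be the exponent conjugate to $r$, and put
\[
f(X,W)=\re\sum_k\Tr\bigl(W_kP_k(X)\bigr).
\]
By duality there is a tuple $W$ over $\K$ with $\norm W_{r'}=1$ and $f(X,W)=\sigma$.  The pair $(X,W)$ then maximises
$f(X,W)/(\norm X_p^d\norm W_{r'})$.

Let $H\in M_n(\K)$ be Hermitian.  Replace every matrix $B$ of the tuples $X$ and $W$ by $(I+tH)B(I+tH)$, and
differentiate at $t=0$.  The adjoints change by the same rule, so a factor $(I+tH)^2$ appears in each of the $d+1$
cyclic gaps of $\Tr(W_k\,w(X))$.  The derivative of $f$ is therefore $\Tr(H(S+S^*))$, where
\[
S=\sum_{k,w}c_{k,w}\cdot\bigl(\text{the sum of the $d+1$ cyclic rotations of the product }W_k\,w(X)\bigr).
\]
For $p>1$ the function $B\mapsto\norm B_p^p$ is differentiable.  If $B=U\abs B$ is a polar decomposition, its derivative
in the direction $B'$ is $p\re\Tr(\abs B^{p-1}U^*B')$.  For $B'=HB+BH$ this equals
$p\Tr(H(\abs B^p+\abs{B^*}^p))$.  With our normalisations, the derivative of $\log(\norm X_p^d\norm W_{r'})$ is thus
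$\Tr(H\tilde\rho)$, where
\[
\tilde\rho=\sum_i\bigl(\abs{X_i}^p+\abs{X_i^*}^p\bigr)+\sum_k\bigl(\abs{W_k}^{r'}+\abs{W_k^*}^{r'}\bigr).
\]
As $H$ is arbitrary, we conclude that
\begin{equation}\label{eq:stationary}
\sigma\tilde\rho=S+S^* .
\end{equation}

Let $A$ be the tuple of all $X_i$, $X_i^*$, $W_k$ and $W_k^*$.  It is balanced, and its matrix $\rho$ is $\tilde\rho$
with all exponents replaced by $2$.  We have $\norm{X_i}_\infty^{2-p}\le d^{(2-p)/p}\le d$ and $\norm{W_k}_\infty\le1$.
Also $\norm X_2\le\norm X_p\le d$ and $\norm W_2\le1$.  Hence
\[
\rho\preceq d\,\tilde\rho,\qquad\Tr\rho\le2(d^2+1).
\]
By \eqref{eq:stationary} and $\sigma\ge1$, inequality \eqref{eq:hyp} holds on all of $\C^n$ with $\theta=1/(2d)$.

The matrix $S$ is a sum of $(d+1)L$ products of $d+1$ members of $A$.  Each contains exactly one letter $W_k$, so its
index sequence determines $k$, $w$ and the rotation.  Lemma~\ref{lem:words} applies and gives
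\[
\dim\supp X\le\dim\supp A\le2(d^2+1)(d+1)(2d)^{2/(d-1)}L\le30d^4L .
\]
The last step is an equality for $d=2$, and for $d\ge3$ it follows from $(2d)^{2/(d-1)}\le2d$.

Restricting $X$ to its support changes neither $\norm X_p$ nor $\norm{P(X)}_r$.  Padding with zeros shows that $C_n$ is
nondecreasing in $n$.  Hence $C_n=C_N$.  For fixed $n$ the constant $C_n(P;p,r)$ is continuous in $(1/p,1/r)$, so this
equality extends to $p=1$ and to $r=\infty$.\qed

\subsection{Dependence on the weight}
In the rest of this section $P$ contains no adjoints.

\begin{lemma}[monotonicity]\label{lem:mono}
The function $\nP$ is continuous on $M_n$, and $\nP(UZV)=\nP(Z)$ for unitary $U,V$.  If $Z\in M_k$ and $Z'\in M_n$ with
$k\le n$, and $s_j(Z)\le s_j(Z')$ for $j\le k$, then $\nP(Z)\le\nP(Z')$.
\end{lemma}

\begin{proof}
The function $\nP$ is the maximum of a jointly continuous function over a sphere, so it is continuous.  Invariance
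follows from $P_{UZV}(V^*XU^*)=V^*P_Z(X)U^*$.

Padding with zeros gives $\nP(Z)\le\nP(Z\oplus0)$, so we may take $k=n$.  By invariance we may take $Z$ diagonal, with
entries $s_j(Z)$.  Fix $X$ and $W$ with $\norm X_2=\norm W_2=1$.  The function
$z\mapsto\sum_k\Tr(W_kP_{k,\diag(z)}(X))$ is a polynomial on $\C^n$.  On the polydisc $\abs{z_j}\le s_j(Z')$ its modulus
is largest at a point with $\abs{z_j}=s_j(Z')$ for all $j$.  At such a point it is at most $\nP(Z')$, by invariance.
The polydisc contains the diagonal of $Z$, and it remains to maximise over $X$ and $W$.
\end{proof}

Let $Z$ be positive definite and let $X$ attain $\nP(Z)>0$, scaled so that $\norm X_2^2=d$.  Put
\[
Y=P_Z(X),\qquad\sigma=\norm Y_2,\qquad W_k=Y_k^*/\sigma .
\]
Writing $w=x_{i_1}\cdots x_{i_d}$, define
\[
G=\sum_{k,w}c_{k,w}\sum_{j=1}^{d-1}\bigl(X_{i_{j+1}}Z\cdots ZX_{i_d}\bigr)\,W_k\,\bigl(X_{i_1}Z\cdots ZX_{i_j}\bigr).
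\]

\begin{lemma}[equations of an extremal tuple]\label{lem:euler}
The matrix $G$ is positive semidefinite and commutes with $Z$.  The tuple $(X,W)$ is balanced, and its matrix $\rho$
satisfies
\begin{equation}\label{eq:euler}
\sigma\rho=\sum_k(Y_kW_k+W_kY_k)+GZ .
\end{equation}
\end{lemma}

\begin{proof}
For all $X'$ and $Z'$,
\begin{equation}\label{eq:touch}
\re\sum_k\Tr\bigl(W_kP_{k,Z'}(X')\bigr)\le\nP(Z')\,\norm{X'}_2^d ,
\end{equation}
and both sides equal $\sigma$ at $(X,Z)$.  At that point the derivative of the left side with respect to $Z'$, in the
direction $H$, is $\re\Tr(GH)$.

Take $Z'=Z$ and $X_i'=(I+tH)X_i$, with $H\in M_n$ arbitrary.  On the left side of \eqref{eq:touch} this amounts to
replacing $W_k$ by $W_k(I+tH)$ and $Z$ by $Z(I+tH)$.  Since $\norm X_2^2=d$, the derivative of the right side at $t=0$
is $\sigma\re\Tr(H\sum_iX_iX_i^*)$.  The two derivatives agree, which gives the first of the equations
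\begin{equation}\label{eq:two}
\sigma\sum_iX_iX_i^*=\sum_kY_kW_k+GZ,\qquad\sigma\sum_iX_i^*X_i=\sum_kW_kY_k+ZG .
\end{equation}
The second comes from $X_i'=X_i(I+tH)$ in the same way.

We have $Y_kW_k=\sigma W_k^*W_k$ and $W_kY_k=\sigma W_kW_k^*$.  So \eqref{eq:two} shows that $GZ$ and $ZG$ are
Hermitian, that is, $GZ=ZG^*$ and $ZG=G^*Z$.  Then $GZ^2=ZG^*Z=Z^2G$.  As $Z$ is positive definite, $G$ commutes with
$Z$, and $ZG=ZG^*$ gives $G=G^*$.

Now add $\sigma\sum_kW_kW_k^*$ to the first equation of \eqref{eq:two}, and $\sigma\sum_kW_k^*W_k$ to the second.  Both
right sides become the right side of \eqref{eq:euler}.  Hence $(X,W)$ is balanced and \eqref{eq:euler} holds.

Finally let $v\in\C^n$.  For small $t>0$ we have $0\preceq Z-tvv^*\preceq Z$, so $\nP(Z-tvv^*)\le\nP(Z)$ by
Lemma~\ref{lem:mono}.  With $X'=X$ and $Z'=Z-tvv^*$, inequality \eqref{eq:touch} yields
$\sigma-t\ip v{Gv}+O(t^2)\le\sigma$.  Therefore $G\succeq0$.
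\end{proof}

\subsection{Proof of Theorem~\ref{thm:weighted}}\label{subsec:weighted}
Let $n\ge N$.  By the continuity and invariance in Lemma~\ref{lem:mono} it suffices to treat positive definite $Z$.
Since $\nP$ is homogeneous, we may assume $s_{d-1}(Z)=1$.  Let $X$ attain $\nP(Z)$, with $\norm X_2^2=d$.

\emph{The extremal value.}  Apply Lemma~\ref{lem:test} to a word whose coefficient has modulus $1$, taking for
$u_1,\dots,u_{d-1}$ eigenvectors of the $d-1$ largest eigenvalues of $Z$.  This gives
$\sigma\ge s_1(Z)\cdots s_{d-1}(Z)\ge1$.

\emph{Removing the outer weight.}  Put $F=(Z-I)_+$ and $Z_0=Z-F$.  Then $\rank F\le d-2$ and $\norm{Z_0}_\infty\le1$.
Let
\[
S=\sum_k(Y_kW_k+W_kY_k)+G .
\]
By Lemma~\ref{lem:euler}, $G$ is positive semidefinite and commutes with $Z$, so
\begin{equation}\label{eq:outer}
\sigma\rho=S+G(Z-I)\preceq S+GF .
\end{equation}

\emph{Removing the large eigenvalues.}  The matrix $S$ is a sum of $(d+1)L$ terms, one for each cyclic rotation of each
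word $W_k\,w$.  Every term begins and ends with a member of $(X,W)$ and contains at most $d-1$ factors $Z$.  Let $S_0$ be
obtained from $S$ by replacing these factors by $Z_0$, keeping $X$ and $W$ fixed.  Each single replacement changes a term
by a matrix of rank at most $d-2$.  Hence $R=S-S_0+GF$ satisfies
\[
\rank R\le(d+1)(d-1)(d-2)L+(d-2)\le d^2(d-2)L .
\]
For $v\in\ker R$, \eqref{eq:outer} gives $\ip v{\rho v}\le\sigma\ip v{\rho v}\le\ip v{S_0v}$.

\emph{Counting.}  As in Section~\ref{subsec:star}, the index sequences of the terms of $S_0$ are pairwise different.
Apply Lemma~\ref{lem:words} to the balanced tuple $(X,W)$ and to $S_0$, with $\theta=1$ and $\Tr\rho=d+1$.  We obtain
\[
\dim\supp X\le d^2(d-2)L+(d+1)^2L\le2d^3L=N .
\]

\emph{Compression.}  Let $\Pi$ be the orthogonal projection onto $\supp X$, and let $Z_1$ be the compression of $Z$ to
that subspace.  Since $X_i=\Pi X_i\Pi$, we have $P_Z(X)=P_{\Pi Z\Pi}(X)$, and so $\nP(Z)\le\nP(Z_1)$.  Moreover
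$s_j(Z_1)\le s_j(Z)$.  Lemma~\ref{lem:mono} now gives
\[
\nP(Z)\le\nP(Z_1)\le\nP\bigl(\diag(s_1(Z),\dots,s_N(Z))\bigr)\le\nP(Z),
\]
which is \eqref{eq:reduction}.\qed

\section{The \texorpdfstring{$q$}{q}-commutator}\label{sec:q}

This section proves Theorem~\ref{thm:q}.  Of the preceding results, parts (i) and (ii) use only Lemma~\ref{lem:count}.

\subsection{Reduction to \texorpdfstring{$n=2$}{n=2}}\label{subsec:q-red}
Let $n\ge2$, and let $X,Y\in M_n$ maximise $\sigma=\norm{XY-qYX}_2$ subject to $\norm X_2=\norm Y_2=1$.  The pair
$E_{12},E_{21}$ shows that $\sigma^2\ge1+\abs q^2$.  If equality holds, the maximum is attained in $M_2$.  So assume that
$\sigma^2>1+\abs q^2$.

Put $W=(XY-qYX)^*/\sigma$.  The triple $(X,Y,W)$ maximises $\re\Tr(WXY-qWYX)$ over triples of unit matrices.  This form is
linear in each argument, so the case of equality in the Cauchy--Schwarz inequality gives
\[
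\sigma X^*=YW-qWY,\qquad\sigma Y^*=WX-qXW,\qquad\sigma W^*=XY-qYX .
\]
It follows that $\sigma(XX^*+YY^*+WW^*)$ and $\sigma(X^*X+Y^*Y+W^*W)$ are both equal to
\[
\begin{pmatrix}X&Y&W\end{pmatrix}T\begin{pmatrix}X\\Y\\W\end{pmatrix},\qquad
T=\begin{pmatrix}0&-qW&Y\\W&0&-qX\\-qY&X&0\end{pmatrix}.
\]
Thus $(X,Y,W)$ is balanced, and Lemma~\ref{lem:count} with $\theta=\sigma$, $e=0$ and $\alpha=2$ gives
\[
\dim\supp(X,Y,W)\le\frac{\norm T_2^2}{\sigma^2}=\frac{3(1+\abs q^2)}{\sigma^2}<3 .
\]
So the maximum is again attained in $M_2$.

\subsection{The case \texorpdfstring{$n=2$}{n=2}}
For $X=\left(\begin{smallmatrix}a_1&a_2\\a_3&a_4\end{smallmatrix}\right)$ put
$X^\flat=\left(\begin{smallmatrix}a_4&a_2\\a_3&a_1\end{smallmatrix}\right)$.  The map $X\mapsto X^\flat$ is a linear
involution that reverses products and preserves the trace and the Frobenius norm.

Take a maximising triple $(X,Y,W)$ in $M_2$.  The numerical range of $W$ is convex and so contains $\frac12\Tr W$.  After
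a simultaneous unitary conjugation we may therefore assume that $W$ has equal diagonal entries, that is, $W^\flat=W$.
Then the bilinear form
\[
\beta(B,B')=\Tr\bigl(W(BB'^\flat-qB'^\flat B)\bigr)
\]
is symmetric, as one sees by applying $\flat$ inside the trace.  Its norm is $\gamma(q)$.  By polarisation and the
parallelogram law, a symmetric bilinear form on a finite-dimensional Hilbert space attains its norm on the diagonal.
Hence
\[
\gamma(q)=\max_{\norm X_2=1}\norm{XX^\flat-qX^\flat X}_2 .
\]
Multiplying out,
\[
XX^\flat-qX^\flat X=\begin{pmatrix}(1-q)(a_1a_4+a_2a_3)&2a_2(a_1-qa_4)\\
2a_3(a_4-qa_1)&(1-q)(a_1a_4+a_2a_3)\end{pmatrix},
\]
and the squared norm of this matrix is \eqref{eq:quartic}.  This proves Theorem~\ref{thm:q}(i).

\begin{remark}\label{rem:BW}
For $q=1$, expression \eqref{eq:quartic} is at most $8(\abs{a_2}^2+\abs{a_3}^2)(\abs{a_1}^2+\abs{a_4}^2)\le2$.  This
completes a proof of \eqref{eq:BW} for complex matrices of all sizes.
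\end{remark}

\subsection{The constant for real \texorpdfstring{$q$}{q}}
For $q\le0$ the triangle inequality gives $\gamma(q)\le1-q$, and $X=Y=E_{11}$ gives equality.  The case $q=1$ is
Remark~\ref{rem:BW}.  For $q>0$, exchanging $X$ and $Y$ shows that $\gamma(q)=q\,\gamma(1/q)$.  The number $\tau$ is the
same for $q$ and $1/q$, so \eqref{eq:gamma} has the same symmetry.  We may therefore assume $0<q<1$.  Put
\[
q_\pm=1\pm q,\qquad\kappa=4q/q_-^2,\qquad\text{so that}\quad q_+^2=(\kappa+1)q_-^2 .
\]

\emph{An eigenvalue problem.}  For given moduli $\abs{a_j}$, all three terms of \eqref{eq:quartic} are largest when
$a_1,a_2\ge0\ge a_3,a_4$.  So it suffices to consider real $a$.  Under the orthogonal substitution
$\sqrt2\,a=(y_1+y_3,\ y_2+y_4,\ y_4-y_2,\ y_3-y_1)$, twice the expression \eqref{eq:quartic} becomes the squared length
of the vector
\[
\bigl(q_-(y_1^2+y_2^2-y_3^2-y_4^2),\ \ 2(q_+y_1y_2+q_-y_3y_4),\ \ 2(q_+y_1y_4+q_-y_2y_3)\bigr)\in\R^3 .
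\]
The inner product of this vector with $z=(z_0,z_1,z_2)$ is $\ip y{M(z)y}$, where
\[
M(z)=\begin{pmatrix}
q_-z_0&q_+z_1&0&q_+z_2\\
q_+z_1&q_-z_0&q_-z_2&0\\
0&q_-z_2&-q_-z_0&q_-z_1\\
q_+z_2&0&q_-z_1&-q_-z_0
\end{pmatrix}.
\]
Hence $\sqrt2\,\gamma(q)$ is the maximum of the largest eigenvalue of $M(z)$ over unit vectors $z\in\R^3$.

\emph{The determinant.}  Let $\mu>0$, and put $t=q_-z_0/\mu$ and $\delta=z_1^2-z_2^2$.  Expanding the determinant gives
\begin{multline*}
\det(\mu I-M(z))=\mu^4(1-t^2)^2-\mu^2z_1^2\bigl(q_+^2(1+t)^2+q_-^2(1-t)^2\bigr)\\
-\mu^2z_2^2(q_+^2+q_-^2)(1-t^2)+q_+^2q_-^2\delta^2 .
\end{multline*}
For a unit vector $z$ we have $z_1^2+z_2^2=1-\mu^2t^2/q_-^2$, and the right side becomes
\[
\mu^4(1-t^2)^2-\mu^2(q_-^2-\mu^2t^2)(\kappa+2+\kappa t)-\mu^2q_-^2\,t\bigl((\kappa+2)t+\kappa\bigr)\delta
+q_+^2q_-^2\delta^2 .
\]
Completing the square in $\delta$, we obtain
\begin{equation}\label{eq:det}
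\det(\mu I-M(z))=\mu^4k(t)-\mu^2q_-^2(\kappa+2+\kappa t)+q_+^2q_-^2(\delta-\delta_0)^2,
\end{equation}
where
\[
k(t)=1+\kappa t^2-\frac{\kappa^2t^2(1-t)^2}{4(\kappa+1)},\qquad
\delta_0=\frac{\mu^2\,t\bigl((\kappa+2)t+\kappa\bigr)}{2q_+^2}.
\]
Note that $k(t)\ge1$ for $\abs t\le1$.

\emph{The upper bound.}  Let $\mu=\sqrt2\,\gamma(q)$ be the largest eigenvalue of $M(z)$ at a maximising $z$.  It is at
least as large as every diagonal entry, so $\abs t\le1$.  By \eqref{eq:det},
\[
\mu^2\le q_-^2\,h(t),\qquad h(t)=\frac{\kappa+2+\kappa t}{k(t)} .
\]
Differentiation gives
\[
k(t)^2h'(t)=\frac{\kappa}{4(\kappa+1)}\bigl(3\kappa t^2+(3\kappa+8)t-2\bigr)\bigl(\kappa t^2-\kappa t-2\kappa-2\bigr).
\]
The last factor is convex and negative at $t=\pm1$, hence negative on $[-1,1]$.  The other quadratic factor is negative
at $t=-1$ and $t=0$ and positive at $t=\frac14$.  Its only root in $[-1,1]$ is the number $\tau$ of the theorem.  So the
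maximum of $h$ on $[-1,1]$ is $h(\tau)$.  From $\kappa=\frac{2-8\tau}{3\tau(1+\tau)}$ we find
\[
\kappa+1=\frac{(1-\tau)(2-3\tau)}{3\tau(1+\tau)},\qquad
\kappa+2+\kappa\tau=\frac{2(1-\tau)}{3\tau},\qquad
k(\tau)=\frac{2(1-\tau)(3-8\tau^2)}{3(2-3\tau)} .
\]
Therefore
\[
2\gamma(q)^2\le\mu_*^2,\qquad\text{where}\quad
\mu_*^2=q_-^2\,h(\tau)=\frac{q_-^2(2-3\tau)}{\tau(3-8\tau^2)}=\frac{3q_+^2(1+\tau)}{(1-\tau)(3-8\tau^2)} .
\]

\emph{Attainment.}  Take $\mu=\mu_*>0$ and $z_0=\mu_*\tau/q_-$, so that $t=\tau$.  Then
\[
1-z_0^2=\frac{(1+\tau)(3-5\tau)}{3-8\tau^2},\qquad\delta_0=\frac{(1+\tau)(1-3\tau)}{3-8\tau^2}.
\]
Thus $0<\delta_0<1-z_0^2$, and there are real $z_1,z_2$ with $z_1^2+z_2^2=1-z_0^2$ and $z_1^2-z_2^2=\delta_0$.  For this
unit vector $z$ the determinant \eqref{eq:det} vanishes, so $\mu_*$ is an eigenvalue of $M(z)$.  Hence
$2\gamma(q)^2=\mu_*^2$, which is \eqref{eq:gamma}.  The maximum is attained at a real $a$, and then $X$ and $X^\flat$ are
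real.  This proves Theorem~\ref{thm:q}(ii).

\subsection{The weighted \texorpdfstring{$q$}{q}-commutator}
Let $Z$ be positive definite with $s_1(Z)=1$, and put $s=s_2(Z)>0$.  Let $(X_1,X_2)$ attain $\nP(Z)$, with
$\norm{X_1}_2^2+\norm{X_2}_2^2=2$.  Since $P$ is bilinear, both norms equal $1$.  Here $G=X_2WX_1-qX_1WX_2$, and
Lemma~\ref{lem:euler} together with $GZ\preceq G$ gives
\[
\sigma\rho\preceq\begin{pmatrix}X_1&X_2&W\end{pmatrix}
\begin{pmatrix}0&-qW&ZX_2\\W&0&-qZX_1\\-qX_2Z&X_1Z&0\end{pmatrix}
\begin{pmatrix}X_1\\X_2\\W\end{pmatrix}.
\]
The block matrix in the middle has squared Frobenius norm at most $3(1+\abs q^2)$.  In an eigenbasis of $Z$, the pairs
$(E_{21},E_{12})$ and $(E_{12},E_{21})$ show that $\sigma^2\ge1+\abs q^2s^2$ and $\sigma^2\ge s^2+\abs q^2$.  Adding these
gives $2\sigma^2\ge(1+\abs q^2)(1+s^2)$.  By Lemma~\ref{lem:count},
\[
\dim\supp(X_1,X_2)\le\frac6{1+s^2}<6 .
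\]
The compression step of Section~\ref{subsec:weighted} now gives \eqref{eq:reduction} with $N=5$, and
Lemma~\ref{lem:mono} extends it to all $Z$.  This proves Theorem~\ref{thm:q}(iii).\qed

\section{Interpretation}\label{sec:interpretation}

\subsection{Inequalities in all sizes as finite problems}

\begin{proof}[Proof of Corollary~\ref{cor:decide}]
By Theorem~\ref{thm:star}, $C(P)^2$ is the maximum of $\norm{P(X)}_2^2$ on the unit sphere of $M_N(\K)^m$.  This is a
polynomial with rational coefficients in finitely many real variables.  By the Tarski--Seidenberg theorem its maximum is
algebraic and can be computed.

The inequality fails in some size if and only if there is $X\in M_N(\K)^m$ with $\norm X_2^2=1$ and
$\norm{P(X)}_2^2>t$.  Discarding unused variables, we may assume $m\le dL$.  Introduce a matrix variable for each initial
segment of each monomial.  Since $N=30d^4L$, the condition becomes an existential sentence over the reals of size
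polynomial in the input.  Such sentences are decidable in polynomial space \cite{Canny}.
\end{proof}

Theorem~\ref{thm:weighted} has a similar consequence.  Suppose that $P$ has coefficients in $\Q(i)$ and that a constant
is proposed for \eqref{eq:weighted} which is a semialgebraic function, defined over $\Q$, of a fixed number of the
smallest eigenvalues of $\omega$.  Then its validity for all sizes and all weights is decidable.  The conjecture
\eqref{eq:MKOC} was a statement of this form.

The choice of norms matters here.  The supremum over all $n$ of the \emph{normalised} trace of a polynomial in
$n\times n$ projections is not computable, as a consequence of $\mathrm{MIP}^*=\mathrm{RE}$ \cite{JNVWY}.  So no analogue
of Theorem~\ref{thm:star} holds for that problem.  The operator norm of a polynomial in unitaries, on the other hand, is
maximised in a finite size, by a dilation argument of Fritz, Netzer and Thom \cite{FNT}.

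\subsection{Critical points}
In Section~\ref{subsec:star}, maximality was used only to obtain stationarity and the bound $\sigma\ge1$.  The argument
therefore applies to all critical points with a nonzero value.

\begin{proposition}\label{prop:critical}
Let $P$ be as in Theorem~\ref{thm:star}, with $\max\abs{c_{k,w}}=1$.  Let $X$ be a critical point of $\norm{P(X)}_2^2$ on
the sphere $\norm X_2^2=d$ in $M_n(\K)^m$, and suppose that $\sigma=\norm{P(X)}_2>0$.  Then
\[
\dim\supp X\le2(d+1)^2L\,(2/\sigma)^{2/(d-1)} .
\]
Consequently the critical values, taken over all sizes $n$ together, can accumulate only at $0$.
\end{proposition}

\begin{proof}
Put $W_k=P_k(X)^*/\sigma$.  Then $(X,W)$ is a critical point of $f(X,W)/(\norm X_2^d\norm W_2)$, so \eqref{eq:stationary}
holds with $p=r=2$.  In this case $\tilde\rho=\rho$ and $\Tr\rho=2(d+1)$.  Lemma~\ref{lem:words} with $\theta=\sigma/2$
gives the bound.

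The restriction of $X$ to its support is a critical point in the smaller size, with the same value.  So all critical
values above a given $\varepsilon>0$ occur in finitely many sizes.  In each size, a polynomial on a sphere has finitely
many critical values.
\end{proof}

Thus a critical point can have large support only if its value is small.  A reduction of the matrix size need not
exclude such points, which is what the approach discussed in \cite[Remark~1.8]{Suzuki2026} sets out to do.

\section{A concluding remark}\label{sec:conclusion}

Our bounds on the size are probably far from optimal.  The first undecided case is the weighted $q$-commutator, for
which we have proved that five singular values suffice.

\begin{question}
Does the best constant in $\norm{XZY-qYZX}_2\le C\norm X_2\norm Y_2$ depend only on $s_1(Z)$ and $s_2(Z)$, for every
$q\in\C$?
\end{question}

The answer is yes for $q=1$, by \cite[Theorem~1.2]{Suzuki2026}.  When $s_1(Z)=s_2(Z)=s$, the constant is $s\,\gamma(q)$
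for every $q$.  Indeed, Lemma~\ref{lem:mono} places it between the constants for $sI_2$ and $sI_n$, and these coincide by
Theorem~\ref{thm:q}(i).

\begin{thebibliography}{99}

\bibitem{Audenaert2010} K.~M.~R. Audenaert, \emph{Variance bounds, with an application to norm bounds for commutators},
Linear Algebra Appl. \textbf{432} (2010), 1126--1143.

\bibitem{Bhatia} R. Bhatia, \emph{Matrix Analysis}, Graduate Texts in Mathematics 169, Springer, 1997.

\bibitem{BW2005} A. B\"ottcher and D. Wenzel, \emph{How big can the commutator of two matrices be and how big is it
typically?}, Linear Algebra Appl. \textbf{403} (2005), 216--228.

\bibitem{BW2008} A. B\"ottcher and D. Wenzel, \emph{The Frobenius norm and the commutator}, Linear Algebra Appl.
\textbf{429} (2008), 1864--1885.

\bibitem{Canny} J. Canny, \emph{Some algebraic and geometric computations in PSPACE}, Proc. 20th ACM Symposium on Theory
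of Computing (1988), 460--467.

\bibitem{CLY} S.-Y. Cheng, P. Li and S.-T. Yau, \emph{Heat equations on minimal submanifolds and their applications},
Amer. J. Math. \textbf{106} (1984), 1033--1065.

\bibitem{CKOS} D. Chru\'sci\'nski, G. Kimura, H. Ohno and T. Singal, \emph{Bounding the Frobenius norm of a $q$-deformed
commutator}, Linear Algebra Appl. \textbf{646} (2022), 95--106.

\bibitem{Fox2026} D.~J.~F. Fox, \emph{Sharp commutator bounds on complex simple Lie algebras: the B\"ottcher--Wenzel
inequality and the comass of the Cartan $3$-form}, arXiv:2610.11800.

\bibitem{FNT} T. Fritz, T. Netzer and A. Thom, \emph{Can you compute the operator norm?}, Proc. Amer. Math. Soc.
\textbf{142} (2014), 4265--4276.

\bibitem{GLZ} J. Ge, F. Li and Y. Zhou, \emph{Some generalizations of the DDVV and BW inequalities}, Trans. Amer. Math.
Soc. \textbf{374} (2021), 5331--5348.

\bibitem{GeTang} J. Ge and Z. Tang, \emph{A proof of the DDVV conjecture and its equality case}, Pacific J. Math.
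\textbf{237} (2008), 87--95.

\bibitem{JNVWY} Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen, \emph{$\mathrm{MIP}^*=\mathrm{RE}$},
arXiv:2001.04383.

\bibitem{KarpukhinStern} M. Karpukhin and D. Stern, \emph{Min-max harmonic maps and a new characterization of conformal
eigenvalues}, J. Eur. Math. Soc. \textbf{26} (2024), 4071--4129.

\bibitem{Lu2011} Z. Lu, \emph{Normal scalar curvature conjecture and its applications}, J. Funct. Anal. \textbf{261}
(2011), 1284--1308.

\bibitem{MKOC24} A. Mayumi, G. Kimura, H. Ohno and D. Chru\'sci\'nski, \emph{B\"ottcher--Wenzel inequality for weighted
Frobenius norms and its application to quantum physics}, Linear Algebra Appl. \textbf{700} (2024), 35--49.

\bibitem{Nobori2025} M. Nobori, \emph{A generalization of the B\"ottcher--Wenzel inequality for three rectangular
matrices}, Linear Algebra Appl. \textbf{725} (2025), 135--144.

\bibitem{Nobori2026} M. Nobori, \emph{A note on some upper bounds for the Frobenius norm of the $q$-deformed commutator},
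arXiv:2608.03897.

\bibitem{ShiZhang} S. Shi and J. Zhang, \emph{Proof of Nobori's generalized B\"ottcher--Wenzel inequality conjecture},
arXiv:2609.23520.

\bibitem{Shikunov2026} Shikunov, preprint dated 26 September 2026, as described in \cite[Section~1.2]{Suzuki2026}.

\bibitem{Suzuki2026} T. Suzuki, \emph{The weighted B\"ottcher--Wenzel inequality: cases of equality and a Ky Fan norm
form}, arXiv:2611.28196.

\bibitem{VongJin} S.-W. Vong and X.-Q. Jin, \emph{Proof of B\"ottcher and Wenzel's conjecture}, Oper. Matrices \textbf{2}
(2008), 435--442.

\bibitem{WenzelAudenaert} D. Wenzel and K.~M.~R. Audenaert, \emph{Impressions of convexity: an illustration for
commutator bounds}, Linear Algebra Appl. \textbf{433} (2010), 1726--1759.

\end{thebibliography}

\end{document}
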